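\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pmone}{\{-1,+1\}}
\newcommand{\dL}{\delta_{\mathcal{L}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\hat}{\widehat}

\title{\bfseries Spectral Norm, Fourier Dimension, and Testing\\
Linear Isomorphism with Quadratically Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
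Two functions $f,g:\F^n\to\pmone$ are \emph{linearly isomorphic} when an invertible linear change of variables turns one into the other. Suppose that $g$ is known and has spectral norm at most $m$, and that $f$ can be queried. We show that $O(m^2\omega^{-2}\log^2(2/\omega))$ non-adaptive queries suffice to decide whether $f$ is $\epsilon$-close to, or $(\epsilon+\omega)$-far from, being linearly isomorphic to $g$. The previous bound, due to Datta, Ghosh, Kayal, Paraashar and Roy, was $\widetilde O((m/\omega)^4)$. We also prove an adaptive lower bound of $\Omega((m^2+\log^2(1/\omega))/\omega^2)$. The worst-case query complexity is therefore $\Theta(m^2)$ for constant $\omega$, is $\Theta(\omega^{-2}\log^2(1/\omega))$ for constant $m\ge3$, and in general is $(m/\omega)^2$ up to a factor $O(\log^2(1/\omega))$.

The tester rests on a structural result: a Boolean function of spectral norm $m$ is $\eta$-close to a function of $O(m\log(2/\eta))$ parities. This is tight, and it improves quadratically on the classical sampling bound.
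\end{abstract}

\section{Introduction}

Functions $f,g:\F^n\to\pmone$ are called linearly isomorphic if $f=g\circ A$ for some $A\in\mathrm{GL}_n(\F)$. To measure how far they are from this, put
\[
\delta(f,g)=\Pr_x[f(x)\ne g(x)],\qquad
\dL(f,g)=\min_{A\in \mathrm{GL}_n(\F)}\delta(f,g\circ A).
\]
We ask how many values of $f$ must be read to approximate $\dL(f,g)$ when $g$ is known. Only queries are counted, and computation is free.

\begin{definition}[\textsc{$(\epsilon,\omega)$-Tolerant Linear Isomorphism Testing}]
Fix $\epsilon\ge0$ and $0<\omega\le1$. A tester receives the truth table of $g$ and an oracle for $f$. With probability at least $2/3$, it has to accept if $\dL(f,g)\le\epsilon$ and reject if $\dL(f,g)\ge\epsilon+\omega$.
\end{definition}

The parameter of interest is an upper bound $m$ on the spectral norm $\|\hat g\|_1=\sum_\alpha|\hat g(\alpha)|$.

\subsection{Related Works}

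The tolerant problem goes back to Wimmer and Yoshida~\cite{WY}, whose tester makes $\widetilde O((m/\omega)^{24})$ queries. Early lower bounds are in~\cite{WY,GWX}. The best bounds we know of are those of Datta, Ghosh, Kayal, Paraashar and Roy~\cite{DGKPR}. They give a non-adaptive tester with $\widetilde O((m/\omega)^4)$ queries, and a lower bound of $\Omega(m^2)$ for $\epsilon=0$ and $\omega=1/4$.

Restricting $f$ to a random subspace is an established technique. Hatami and Lovett~\cite{HL} used it to estimate the distance to affine-invariant properties, and Alekseychuk and Konyushok~\cite{AK} to test Fourier dimension. Closest to our use of it is a theorem of Chen~\cite{Chen}: a random linear map into $\widetilde O(k)$ dimensions roughly preserves the largest mass that a distribution puts on a $k$-dimensional subspace.

On the structural side, sampling characters as in Bruck and Smolensky~\cite{BS} and Grolmusz~\cite{Gro} shows that $g$ is $\eta$-close to a function of $O(m^2\log(2/\eta))$ parities. See~\cite{KMSY} for the resulting notion of approximate Fourier dimension. Shpilka, Tal and Volk~\cite{STV} and Tsang, Wong, Xie and Zhang~\cite{TWXZ} found one affine subspace on which $g$ is constant, of codimension $m^2$ and $O(m)$ respectively. Sanyal~\cite{San} used the latter result to prove that a Boolean function with $s$ nonzero Fourier coefficients depends on $O(\sqrt s\log s)$ parities.

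\subsection{Our Contribution}

We lower the exponent in~\cite{DGKPR} from four to two, with no logarithmic factor in $m$.

\begin{theorem}\label{thm:upper}
For all $\epsilon\ge0$ and $0<\omega\le1$, and every $g:\F^n\to\pmone$ with $\|\hat g\|_1\le m$, \textsc{$(\epsilon,\omega)$-Tolerant Linear Isomorphism Testing} has a non-adaptive tester that makes
\[
O\!\left(\frac{m^2}{\omega^2}\log^2\frac2\omega\right)
\]
queries to $f$.
\end{theorem}

Neither the dependence on $m$ nor the dependence on $\omega$ can be improved.

\begin{theorem}\label{thm:lower}
There is a constant $\omega_0>0$ with the following property. For all $m\ge3$ and $0<\omega\le\omega_0$ there are $\epsilon$, $n$ and $g:\F^n\to\pmone$ with $\|\hat g\|_1\le m$ such that every $(\epsilon,\omega)$-tolerant tester for $g$, adaptive or not, makes
\[
\Omega\!\left(\frac{m^2+\log^2(1/\omega)}{\omega^2}\right)
\]
queries.
\end{theorem}

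\begin{remark}
The two theorems agree up to a constant when either $m$ or $\omega$ is fixed. When both vary, they leave a gap of order $\min\{m,\log(1/\omega)\}^2$, which we do not close.
\end{remark}

\section{Proof ideas}

\subsection{Proof idea of Theorem~\ref{thm:upper}}

Suppose that $g$ depends on $d$ parities and that $\omega$ is constant. We show that restricting $f$ to a random subspace of dimension $O(d)$ nearly preserves its best correlation with a copy of $g$. On that subspace $g$ has only $2^{O(d^2)}$ copies, so $O(d^2)$ random queries estimate all the correlations at once. The main task is thus to approximate $g$ with $d=O(m)$. This takes three steps.

\begin{itemize}
\item \textbf{Choosing the parities.} We take the subspace $W$ that maximizes a bounded potential minus $\dim W$, in the spirit of pinning arguments such as~\cite{RT}. The main part of the potential is a weighted count of linearly independent sets of frequencies. Maximality implies that, modulo $W$, the independent sets with a prescribed sum have small total weight.

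\item \textbf{Building independent sets.} Let $h$ be a restriction of $g$ to a coset of $W^\perp$. Since $h^2=1$, each sum $\alpha+\beta$ of two distinct frequencies has a second representation $a+b$. The same identity drives the folding arguments of~\cite{STV,TWXZ,San}. We view it as a step from $\alpha$ to $\beta$ with labels $a,b$. If $h$ has noticeable variance, the labels of a long random walk are independent with reasonable probability.

\item \textbf{Counting them.} A subset of an independent set is determined by its sum. This allows a walk to be recovered from its unordered labels by repeated halving, with little ambiguity. So the walks produce more weight than the first step permits.
\end{itemize}

\subsection{Proof idea of Theorem~\ref{thm:lower}}

For the term $m^2/\omega^2$ we use Maiorana--McFarland functions of high and low rank, following~\cite{DGKPR}. We add noise so that each answer has bias $O(\omega)$, and we bound likelihood ratios directly in place of a reduction from communication complexity. For the other term, $g$ is a parity perturbed on a subspace of codimension $j=\Theta(\log(1/\omega))$. The tester must decide whether a noisy parity is a sum of $j+1$ out of $2^j$ given vectors, and this requires $\Omega(j^2)$ bits of information about it.

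\section{Background}

See~\cite{OD} for Fourier analysis on $\F^n$. Logarithms are binary. We write $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$, $\langle f,g\rangle=\E_x[f(x)g(x)]$ and $\hat f(\alpha)=\langle f,\chi_\alpha\rangle$. For real functions $f$ on $\F^n$ and $G$ on $\F^d$ with $d\le n$, let
\[
\cor(f,G)=\max\{\langle f,G\circ B\rangle: B:\F^n\to\F^d\text{ linear and surjective}\}.
\]
For Boolean $f,g$ on $\F^n$ we have $\dL(f,g)=(1-\cor(f,g))/2$.

\begin{fact}[Restrictions]\label{fact:restrict}
If $R:\F^N\to\F^n$ is linear, then $\hat{f\circ R}(\zeta)=\sum_{R^T\alpha=\zeta}\hat f(\alpha)$. If $W\le\F^n$ and $h(y)=g(x+y)$ for $y\in W^\perp$, then the characters of $W^\perp$ are indexed by the cosets $C\in\F^n/W$, and $|\hat h(C)|\le\sum_{\alpha\in C}|\hat g(\alpha)|$.
\end{fact}

\begin{fact}[Booleanity]\label{fact:boolean}
If $h^2=1$, then $\sum_\alpha\hat h(\alpha)^2=1$, and $\sum_\alpha\hat h(\alpha)\hat h(\alpha+u)=0$ for all $u\ne0$.
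\end{fact}

\begin{fact}[Bernstein's inequality]\label{fact:bernstein}
Let $|X|\le2$ and $\E X^2\le V$. Except with probability $2e^{-\ell}$, the mean of $q$ independent copies of $X$ is within $O(\sqrt{V\ell/q}+\ell/q)$ of $\E X$.
\end{fact}

\begin{fact}[Pruning]\label{fact:prune}
Let $\pi$ be a distribution with finite support. Let $M$ be a symmetric nonnegative measure of total mass at least $c$ on pairs from that support. Then some subset $A$ of the support has $M(A\times A)\ge c/2$ and $M(\{\alpha\}\times A)\ge c\pi(\alpha)/4$ for all $\alpha\in A$.
\end{fact}

To see the last fact, delete violating points one at a time. Deleting $\alpha$ removes mass at most $c\pi(\alpha)/2$.

\section{A tester with quadratically many queries}

The tester is built on the following structural lemma.

\begin{lemma}[Few parities suffice]\label{lem:structure}
Let $g:\F^n\to\pmone$ satisfy $\|\hat g\|_1\le m$, and let $0<\eta\le1$. There is a subspace $W\le\F^n$ of dimension $O(m\log(2/\eta))$ such that $g$ has variance at most $\eta$ on every coset of $W^\perp$. In particular, $g$ is $\eta$-close to the function that takes the majority value of $g$ on each coset.
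\end{lemma}

\begin{remark}
The dimension is optimal, as shown by an addressing function with conjunctions as targets (compare~\cite{CMM}). Let $M$ be a power of two, let $x$ consist of $M$ blocks of $j$ bits, and let $y\in\F^{\log M}$. Put $g(x,y)=-1$ exactly when block $y$ of $x$ is zero. Then $\|\hat g\|_1\le2M+1$. Each nonzero frequency within a block carries Fourier weight $4^{1-j}/M$, summed over the frequencies of $y$. If $\dim W<Mj/2$, then for more than half of the blocks the projection of $W$ to the $x$-coordinates misses at least $2^{j-1}$ of these frequencies. So the Fourier weight outside $W$, which is the average variance on the cosets, exceeds $2^{-j}$.
\end{remark}

We first deduce Theorem~\ref{thm:upper}, and then prove the lemma in Section~\ref{sec:structure}.

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $\eta_j=2^{-2^j}$, and let $J$ be least with $\eta_J\le\omega/10$. Then $2^J=O(\log(2/\omega))$. Let $W_j$ be the sum of the subspaces given by Lemma~\ref{lem:structure} for $\eta_1,\dots,\eta_j$, so that $\dim W_j=O(m2^j)$. Put $d=\dim W_J$, enlarging $W_J$ if necessary so that $d\ge1$.

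A basis adapted to $W_1\le\dots\le W_J$ gives a surjection $L:\F^n\to\F^d$ and functions $G_j:\F^d\to\pmone$ such that $\delta(g,G_j\circ L)\le\eta_j$ and $G_j$ depends only on the first $\dim W_j$ coordinates. Write $G=G_J$. As $A$ ranges over $\mathrm{GL}_n(\F)$, the map $LA$ ranges over all surjections. Hence
\begin{equation}\label{eq:approx}
|\cor(f,g)-\cor(f,G)|\le\omega/5 .
\end{equation}
In the algorithm, $C_1$ and $C_2$ are large absolute constants.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm 1: \textsf{RestrictAndFit}}

\smallskip
\textbf{Step 1:} Set $N=\lceil C_1d\log(2/\omega)\rceil$. If $n>2N$, choose a uniformly random linear map $R:\F^N\to\F^n$. Otherwise reset $N=n$ and let $R$ be the identity.

\textbf{Step 2:} Set $q=\lceil C_2Nm/\omega^2\rceil$. Choose independent uniform $z_1,\dots,z_q\in\F^N$ and query $f(Rz_1),\dots,f(Rz_q)$.

\textbf{Step 3:} Compute $\tilde c=\max_B\frac1q\sum_if(Rz_i)G(Bz_i)$ over all surjective linear maps $B:\F^N\to\F^d$.

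\textbf{Step 4:} Accept if and only if $(1-\tilde c)/2\le\epsilon+\omega/2$.
\end{minipage}}
\end{center}

The algorithm is non-adaptive and makes $q=O(m^2\omega^{-2}\log^2(2/\omega))$ queries. Its correctness follows from two claims.

\begin{claim}\label{cl:restrict}
With probability at least $9/10$, we have $|\cor(f\circ R,G)-\cor(f,G)|\le\omega/5$.
\end{claim}

\begin{proof}
We may assume $n>2N$. Put $\gamma=\omega/20$.

\emph{The correlation does not drop.} Let $A$ attain $\cor(f,G)$. The map $AR$ is surjective except with probability $2^{d-N}$. The points $Rz$ with $z\ne0$ are uniform and pairwise independent. By Chebyshev's inequality, $\langle f\circ R,G\circ AR\rangle\ge\cor(f,G)-\gamma$ except with probability $O(2^{-N}/\gamma^2)$. The rest of the proof gives the opposite bound.

\emph{Light coefficients.} Let $\theta=\gamma^44^{-d}$ and $S=\{\alpha:|\hat f(\alpha)|\ge\theta\}$, so $|S|\le\theta^{-2}$. Write $f=f_1+f_2$, where $f_1=\sum_{\alpha\in S}\hat f(\alpha)\chi_\alpha$. Then $\|f_2\|_\infty\le2/\theta$ and $\sum_\alpha\hat{f_2}(\alpha)^4\le\theta^2$. Apply the identity
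\[
\sum_\zeta\hat F(\zeta)^4=\E[F(z)F(z')F(z'')F(z+z'+z'')]
\]
to $F=f_2\circ R$, and separate the linearly dependent triples. This gives
\[
\E_R\sum_\zeta\hat{f_2\circ R}(\zeta)^4\le\theta^2+7\cdot2^{-N}(2/\theta)^4\le2\theta^2 .
\]
So, except with probability $2\theta$, all coefficients of $f_2\circ R$ have magnitude at most $\theta^{1/4}=\gamma2^{-d/2}$. Since $\|\hat G\|_1\le2^{d/2}$, all surjections $A$ and $B$ then satisfy
\begin{equation}\label{eq:light}
|\langle f_2\circ R,G\circ B\rangle|\le\gamma,\qquad|\langle f_2,G\circ A\rangle|\le\gamma .
\end{equation}

\emph{A small family of subspaces.} Let $w$ be the distribution $\hat f^{\,2}$. Let $\mathcal U$ be the family of subspaces spanned by at most $2d$ elements of $S$. Fix $U'\in\mathcal U$, and let $X$ be a sample of $M=\lceil4d/\gamma^2\rceil$ independent draws from $w$. Among any $M+1$ vectors, at most $2d$ lie in $U'$ but outside the span of the other ones in $U'$. By symmetry,
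\[
\E\,w\bigl(U'\setminus\spn(X\cap U')\bigr)\le\frac{2d}{M+1}\le\frac{\gamma^2}2 .
\]
Thus this weight is at most $\gamma^2$ with probability at least $1/2$. We can therefore fix at most $1+\log|\mathcal U|$ samples so that, for each $U'\in\mathcal U$, one of them has this property. Let $\mathcal F$ consist of the spans of at most $2d$ vectors from one fixed sample. Then
\[
|\mathcal F|\le(1+\log|\mathcal U|)\Bigl(\frac{eM}{2d}\Bigr)^{2d}\le(2/\omega)^{O(d)},
\]
and each $U'\in\mathcal U$ contains some $U\in\mathcal F$ with $w(U'\setminus U)\le\gamma^2$. The family $\mathcal F$ does not depend on $R$.

\emph{Heavy coefficients.} Consider the following events:
\begin{enumerate}[label=(\alph*),nosep]
\item $R^T$ is surjective;
\item $R^T$ is injective on $S$ and on each member of $\mathcal F$;
\item $R^T$ maps no $2d$ independent elements of $S$ into a $d$-dimensional subspace.
\end{enumerate}
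They fail with probabilities at most $2^{N-n}$, $(|S|^2+4^d|\mathcal F|)2^{-N}$ and $|S|^{2d}4^d2^{-d(N-d)}$ respectively. For large $C_1$, all failure probabilities in this proof add up to at most $1/10$.

Assume these events and~\eqref{eq:light}. Fix a surjection $B$, let $V$ be the image of $B^T$, and let $S_V=\{\alpha\in S:R^T\alpha\in V\}$. By (c), $\spn S_V\in\mathcal U$. So it contains some $U\in\mathcal F$ with $w(S_V\setminus U)\le\gamma^2$. By (a) and (b), $U$ extends to a subspace $\widetilde U$ that $R^T$ maps bijectively onto $V$. Let $A$ be the surjection for which $A^T$ has image $\widetilde U$ and $R^TA^T=B^T$. By Fact~\ref{fact:restrict},
\[
\langle f_1\circ R,G\circ B\rangle-\langle f_1,G\circ A\rangle
=\sum_{\alpha\in S_V\setminus\widetilde U}\hat f(\alpha)\,\hat{G\circ B}(R^T\alpha)\le\gamma .
\]
The inequality uses Cauchy--Schwarz and the injectivity of $R^T$ on $S$. Together with~\eqref{eq:light}, it gives $\cor(f\circ R,G)\le\cor(f,G)+3\gamma$.
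\end{proof}

\begin{claim}\label{cl:sample}
For each fixed $R$, with probability at least $9/10$ we have $|\tilde c-\cor(f\circ R,G)|\le\omega/5$.
\end{claim}

\begin{proof}
We use chaining~\cite{Dud}. Put $G_0=0$ and $D_j=G_j-G_{j-1}$. Then $G=\sum_{j=1}^JD_j$, $|D_j|\le2$ and $\E D_j^2\le8\eta_{j-1}$. There are at most $2^{N\dim W_j}=2^{O(Nm2^j)}$ distinct functions $D_j\circ B$. Apply Fact~\ref{fact:bernstein} and a union bound over those with $B$ surjective. Except with probability $2^{-j}/10$, the empirical mean of each product $(f\circ R)(D_j\circ B)$ is within
\[
O\Bigl(\sqrt{\eta_{j-1}2^jNm/q}+2^jNm/q\Bigr)
\]
of its expectation. The series $\sum_j\sqrt{\eta_{j-1}2^j}$ converges. So these errors add up to $O(\omega/\sqrt{C_2}+\omega^22^J/C_2)$, which is at most $\omega/5$.
\end{proof}

By~\eqref{eq:approx} and the two claims, with probability at least $4/5$ the value $(1-\tilde c)/2$ is within $3\omega/10$ of $\dL(f,g)$. This proves Theorem~\ref{thm:upper}. \qed

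\subsection{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

We choose four absolute constants in this order: $\kappa_0$ small, $v_0\le1/4$ small, $c_1$ large and $c_2$ large. Put
\[
\theta=(\eta/2)^{c_1},\qquad t=c_2\log(2/\eta).
\]

\paragraph{Choosing the parities.}
Define a convex function $\psi$ on $[0,\infty)$ by $\psi(0)=\psi'(0)=0$ and
\[
\psi''(x)=\frac{8}{\max\{x,\sqrt{\theta x}\}}\quad(0<x\le1),\qquad\psi''(x)=0\quad(x>1).
\]
Then $0\le\psi(x)\le8(2+\ln(1/\theta))x$. For a subspace $W\le\F^n$, let
\[
\Psi(W)=\sum_{C\in\F^n/W}\psi\Bigl(\sum_{\alpha\in C}|\hat g(\alpha)|\Bigr),
\qquad
Z(W)=\sum_I\prod_{\alpha\in I}2t|\hat g(\alpha)| .
\]
Here $I$ ranges over the subsets of $\F^n$ that are linearly independent modulo $W$, including the empty set. So $1\le Z(W)\le e^{2tm}$. As $W$ grows, $Z$ does not increase. Also $\Psi$ does not decrease, since $\psi$ is superadditive.

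Let $W$ maximize $\Psi(W)-\log Z(W)-\dim W$. Comparison with the zero subspace gives
\[
\dim W\le\Psi(W)+\log Z(\{0\})=O(m\log(2/\eta)).
\]
Comparison with a subspace $W'\ge W$ of dimension $\dim W+j$ gives
\begin{equation}\label{eq:max}
Z(W')\ge2^{-j}Z(W),\qquad\Psi(W')\le\Psi(W)+j .
\end{equation}

Suppose, for a contradiction, that some restriction $h$ of $g$ to a coset of $W^\perp$ has variance $v>\eta$. Its frequencies lie in $\Gamma=\F^n/W$. We use the following notation.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
\hline
\textbf{Symbol}&\textbf{Meaning}\\\hline
$\nu_\alpha$&$|\hat h(\alpha)|$ for $\alpha\in\Gamma$; thus $v=\sum_{\alpha\ne0}\nu_\alpha^2$\\
$p$&the distribution $p(\alpha)=\nu_\alpha^2/v$ on $\Gamma\setminus\{0\}$\\
$\tau,\ \alpha^*$&$\max_{\alpha\ne0}\nu_\alpha$, and a nonzero frequency attaining it\\
$\sigma$&$\max_{u\ne0}\sum_\alpha\nu_\alpha\nu_{\alpha+u}$\\
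$\mathcal P$&the linearly independent subsets of $\Gamma$ with sum $\alpha^*$\\
$\nu^P$&$\prod_{a\in P}\nu_a$\\\hline
\end{tabular}
\end{center}

\begin{claim}\label{cl:pinned}
We have $\sum_{P\in\mathcal P}t^{|P|}\nu^P\le1$. Moreover, $\sigma\le3\sqrt\tau$ and $\tau\le(v/2)^{c_1}$.
\end{claim}

\begin{proof}
Let $P\subseteq\F^n$ be independent modulo $W$ with sum in the coset $\alpha^*$. Let $I$ be independent modulo $W+\spn P$. Then $P\cup I$ is independent modulo $W$, and $P$ is its only subset with sum in $\alpha^*$. Hence
\[
Z(W)\ge\sum_PZ(W+\spn P)\prod_{\alpha\in P}2t|\hat g(\alpha)|
\ge Z(W)\sum_P\prod_{\alpha\in P}t|\hat g(\alpha)|,
\]
by~\eqref{eq:max}. Fact~\ref{fact:restrict} now gives the first assertion. Its term $P=\{\alpha^*\}$ shows that $\tau\le1/t\le1/2$.

If $0\le x'\le\min\{x,\tau\}$ and $0\le y'\le\min\{y,\tau\}$, then
\[
\psi(x+y)-\psi(x)-\psi(y)=\int_0^x\!\!\int_0^y\psi''(a+b)\,db\,da\ge x'y'\psi''(2\tau).
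\]
Adjoining a nonzero $u\in\Gamma$ to $W$ merges the cosets $\alpha$ and $\alpha+u$. So~\eqref{eq:max} and Fact~\ref{fact:restrict} give
\begin{equation}\label{eq:fold}
\sum_{\alpha\notin\{0,u\}}\nu_\alpha\nu_{\alpha+u}\le\frac2{\psi''(2\tau)}\le\frac12\max\{\tau,\sqrt{\tau\theta}\}.
\end{equation}
The two omitted terms add at most $2\tau$, so $\sigma\le3\sqrt\tau$.

If $\nu_0\ge1/2$, take $u=\alpha^*$. By Fact~\ref{fact:boolean}, the left side of~\eqref{eq:fold} is at least $2\nu_0\tau\ge\tau$. This forces $\tau\le\theta\le(v/2)^{c_1}$. If $\nu_0<1/2$, then $v>3/4$, and $\tau\le1/c_2\le(v/2)^{c_1}$ for large $c_2$.
\end{proof}

We will contradict the first assertion of the claim. From now on, implicit constants do not depend on $c_1$ or $c_2$. Call a quantity \emph{negligible} if it is at most $(2/v)^{O(1)}\tau^{1/8}$. Taking $c_1$ large makes such a quantity smaller than any prescribed constant.

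\paragraph{Two kinds of moves.}
Our walk moves between frequencies of $h$. A move from $\alpha$ to $\beta$ carries \emph{labels} whose sum is $\alpha+\beta$. A \emph{triangle move} has one label, and a \emph{square move} has two. Triangle moves are used only when $v$ is small. They are what makes the dependence on $\eta$ logarithmic.

\begin{claim}\label{cl:triangle}
If $v\le1/4$, there is a symmetric distribution $T$ on pairs of distinct nonzero frequencies such that $T(\alpha,\beta)\le8\nu_\alpha\nu_\beta\nu_{\alpha+\beta}/v$ and the marginal $\pi$ of $T$ satisfies
\begin{equation}\label{eq:pi}
p(\alpha)/16\le\pi(\alpha)\le8p(\alpha)\qquad\text{whenever }\pi(\alpha)>0 .
\end{equation}
\end{claim}

\begin{proof}
Let $T_0(\alpha,\beta)=\nu_\alpha\nu_\beta\nu_{\alpha+\beta}/v$ for distinct nonzero $\alpha,\beta$. Write $\pm h=1-2Y$, where $Y$ is $\{0,1\}$-valued with mean $\mu\le1/2$. Then $v=4\mu(1-\mu)\ge2\mu$.

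For $X\subseteq\Gamma\setminus\{0\}$ let $Y_X=\sum_{\alpha\in X}\hat Y(\alpha)\chi_\alpha$. We have $\E[Y_XY]=\E[Y_X^2]=vp(X)/4$. Cauchy--Schwarz gives $\E[Y_X^2Y]\ge\E[Y_XY]^2/\mu$. Expanding in characters, we obtain
\[
T_0(X\times X)\ge\frac8v\,\E[Y_X^2(Y-\mu)]\ge2p(X)\bigl((1-\mu)p(X)-\mu\bigr)\ge2p(X)(p(X)-v).
\]

Among symmetric measures $0\le T_1\le T_0$ with marginal at most $p$, choose one of largest mass. Let $X$ be the set where its marginal is strictly less than $p$. By maximality, $T_1=T_0$ on $X\times X$, so $T_0(X\times X)\le p(X)$. Hence $p(X)\le1/2+v\le3/4$, and $T_1$ has mass between $1/4$ and $1$. Apply Fact~\ref{fact:prune} to $T_1$ and $p$ with $c=1/4$, restrict to $A\times A$, and normalize.
\end{proof}

If $v\le v_0$, take $T$ and $\pi$ from the claim and put $r=\lfloor\frac1{100}\log(1/v)\rfloor$. If $v>v_0$, put $\pi=p$ and $r=0$. In both cases~\eqref{eq:pi} holds, and $\max\pi\le8\tau^2/v$ is negligible. We call the points in the support of $\pi$ \emph{vertices}. A triangle move from $\alpha$ goes to $\beta$ with probability
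\begin{equation}\label{eq:tmove}
\frac{T(\alpha,\beta)}{\pi(\alpha)}\le128\,\frac{\nu_\beta}{\nu_\alpha}\,\nu_{\alpha+\beta}.
\end{equation}

Set $\kappa=\kappa_0v^{1/4}$ and $\Lambda=512/(\kappa v^3)$. For a measure $Q$ on quadruples, subscripts denote marginals. For example, $Q_{13}$ is the marginal on the first and third entries.

\begin{claim}\label{cl:square}
There is a nonnegative measure $Q$ on quadruples $(\alpha,\beta,a,b)$ with $\alpha+\beta=a+b$, invariant under each of the exchanges $\alpha\leftrightarrow\beta$ and $a\leftrightarrow b$, such that:
\begin{enumerate}[label=(\roman*)]
\item $Q$ has mass at least $1/10$, and $Q_1\le\pi$;
\item $Q(\alpha,\beta,a,b)\le\Lambda\nu_\alpha\nu_\beta\nu_a\nu_bK_{ab}(\alpha)$, where $K_{ab}\ge0$ and $\sum_\alpha K_{ab}(\alpha)\le1$ for all $a,b$;
\item $Q_{12}(\alpha,\beta)\le\lambda\pi(\alpha)\pi(\beta)$ and $Q_{13}(\alpha,a)\le\kappa'\pi(\alpha)$, where $(\lambda,\kappa')$ is either $(1,\kappa)$ or $(1/\kappa,2\Lambda\tau)$.
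\end{enumerate}
\end{claim}

\begin{proof}
Let $\alpha\ne\beta$ lie in the support of $\hat h$, and put $u=\alpha+\beta$. Define
\[
\rho_{\alpha\beta}(a)=\frac{2\nu_a\nu_{a+u}}{\sum_z\nu_z\nu_{z+u}}
\]
if $\hat h(a)\hat h(a+u)$ and $\hat h(\alpha)\hat h(\beta)$ have opposite signs. In all other cases put $\rho_{\alpha\beta}(a)=0$. By Fact~\ref{fact:boolean}, $\rho_{\alpha\beta}$ is a probability distribution. It vanishes at $\alpha$ and $\beta$, and for $b=a+u$ we have
\begin{equation}\label{eq:recip}
\nu_\alpha\nu_\beta\,\rho_{\alpha\beta}(a)=\nu_a\nu_b\,\rho_{ab}(\alpha).
\end{equation}
Let $Q^0(\alpha,\beta,a,b)=\pi(\alpha)\pi(\beta)\rho_{\alpha\beta}(a)$. This measure has both symmetries, and its mass is at least $1-\max\pi\ge1/2$. By~\eqref{eq:pi} and~\eqref{eq:recip},
\begin{equation}\label{eq:q0}
Q^0(\alpha,\beta,a,b)\le64v^{-2}\nu_\alpha\nu_\beta\nu_a\nu_b\,\rho_{ab}(\alpha).
\end{equation}
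Call $(\alpha,a)$ \emph{heavy} if $Q^0_{13}(\alpha,a)>\kappa\pi(\alpha)$.

\smallskip\noindent
\textbf{Case I: the heavy pairs have $Q^0_{13}$-mass at most $1/10$.}
Delete from $Q^0$ every quadruple in which one of $(\alpha,a)$, $(\alpha,b)$, $(\beta,a)$, $(\beta,b)$ is heavy. By symmetry this removes mass at most $4/10$. What remains satisfies the claim with $K_{ab}=\rho_{ab}$ and $(\lambda,\kappa')=(1,\kappa)$.

\smallskip\noindent
\textbf{Case II: the heavy pairs have larger mass.}
We glue two quadruples along a heavy pair. Restrict $Q^0$ to the quadruples $(\alpha,\beta,a,b)$ with $(\alpha,a)$ heavy. Given one, draw a new quadruple $(\alpha,\beta',a,b')$ from $Q^0$ conditioned on $(\alpha,a)$. Then
\[
\beta+b=\alpha+a=\beta'+b'\ne0 .
\]
Let $Q$ be the resulting measure of $(\beta,\beta',b,b')$, with the last two entries put in random order. It has both symmetries and satisfies (i). Each outcome $(\alpha,a,\beta,\beta')$ has mass at most
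\begin{equation}\label{eq:glue}
\kappa^{-1}\pi(\alpha)\pi(\beta)\pi(\beta')\,\rho_{\alpha\beta}(a)\,\rho_{\alpha\beta'}(a).
\end{equation}

By~\eqref{eq:pi} and~\eqref{eq:recip}, this is at most $\Lambda\nu_\beta\nu_{\beta'}\nu_b\nu_{b'}\cdot\nu_a^2\rho_{ab}(\alpha)$. Before the reordering, (ii) therefore holds with $K_{bb'}(\beta)=\sum_a\nu_a^2\rho_{ab}(\beta+a+b)$, whose sum over $\beta$ is at most $1$. Averaging over the two orders preserves (ii).

For (iii), we sum~\eqref{eq:glue} in three ways.
\begin{itemize}[nosep]
\item With $\beta,\beta'$ fixed, the sum is at most $\kappa^{-1}\pi(\beta)\pi(\beta')$.
\item With $\beta,b$ fixed, bound $\rho_{\alpha\beta}(a)$ by $1$. We get $\kappa^{-1}\pi(\beta)$ times the $Q^0$-mass of the quadruples $(\alpha,\beta',a,b')$ with $\alpha+a=\beta+b$. By~\eqref{eq:q0}, that mass is at most $64v^{-2}\sigma^2$.
\item With $\beta,b'$ fixed, $\beta'$ is determined by $(\alpha,a)$. So the sum is at most $\kappa^{-1}\pi(\beta)\max\pi$.
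\end{itemize}
The last two sums are at most $2\Lambda\tau\pi(\beta)$, which proves (iii).
\end{proof}

A square move from $\alpha$ goes to $\beta$ with labels $a,b$ with probability
\begin{equation}\label{eq:qmove}
\frac{Q(\alpha,\beta,a,b)}{\pi(\alpha)}\le16\Lambda\,\frac{\nu_\beta}{\nu_\alpha}\,\nu_a\nu_b\,K_{ab}(\alpha).
\end{equation}
With the remaining probability it aborts.

\paragraph{Building independent sets.}
A \emph{block} consists of $r$ triangle moves, one square move, and $r$ more triangle moves. It has $s=2r+2$ labels. Note that $s\le2\log(2/v)$ and that $1/v,\Lambda\le2^{O(s)}$.

Both kinds of move are reversible with respect to $\pi$, and triangle moves preserve $\pi$. This has three consequences.
\begin{enumerate}[label=(B\arabic*)]
\item If a block starts from a vertex drawn from $\pi$, the law of each of its vertices is at most $\pi$ pointwise.
\item From any fixed start, the law of the last vertex is at most $\lambda\pi$ pointwise.
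\item There is a set $A$ of vertices with $\pi(A)\ge1/20$ such that a block started anywhere in $A$ is completed and ends in $A$ with probability at least $1/40$.
\end{enumerate}
For (B3), start from $\pi$. The joint law of the first and last vertices is symmetric and has mass at least $1/10$, so Fact~\ref{fact:prune} applies.

For a subspace $U\le\Gamma$ and a vertex $\alpha$, consider the subspaces $U'\ge U$ with $\alpha\in U'$ and $\dim U'\le\dim U+s+1$. Let $\phi_U(\alpha)$ be the maximum, over these $U'$, of the probability that a block from $\alpha$ is completed and its list of labels is linearly dependent modulo $U'$. Call $\alpha$ \emph{$U$-bad} if $\phi_U(\alpha)>1/200$.

\begin{claim}\label{cl:bad}
If $|U|\le\tau^{-1/4}$, the $U$-bad vertices have $\pi$-measure at most $1/(500\lambda)$.
\end{claim}

\begin{proof}
Fix a move of the block, and let $U''$ be spanned by $U'$ and the earlier labels. It contains the current vertex and is a union of at most $2^{2s+1}$ cosets of $U$. A triangle move creates a dependence only if its label lies in $U''$. A square move does so only if one of its labels, or its new vertex, lies in $U''$. For any measure $\mu$ on $\Gamma$, Cauchy--Schwarz gives
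\begin{equation}\label{eq:col}
\mu(U'')\le2^{s+1}\sqrt{\col_U(\mu)},\qquad\text{where }\col_U(\mu)=\sum_{u\in U}\sum_a\mu(a)\mu(a+u).
\end{equation}

Let $\mu_\alpha$ be the law of the label of a triangle move from $\alpha$. It vanishes at $0$ and $\alpha$. By~\eqref{eq:pi} and~\eqref{eq:tmove}, treating $u=0$ and $u\ne0$ separately,
\[
\E_{\alpha\sim\pi}\col_U(\mu_\alpha)\le O(1/v)\,(v^2+|U|\sigma^2).
\]

Let $\mu'_\alpha(a)=Q_{13}(\alpha,a)/\pi(\alpha)$ be the law of either label of a square move. Claim~\ref{cl:square}(ii) gives $Q_{13}(\alpha,a)\le\Lambda\nu_\alpha\nu_a\,x_a(\alpha)$, where $x_a(\alpha)=\sum_b\nu_{\alpha+a+b}\nu_bK_{ab}(\alpha)$. By Cauchy--Schwarz,
\[
\sum_\alpha x_a(\alpha)^2\le\sum_b\nu_b^2\sum_\alpha K_{ab}(\alpha)^2\le1 .
\]
We use this for $u\ne0$, and Claim~\ref{cl:square}(iii) for $u=0$, to get
\[
\E_{\alpha\sim\pi}\col_U(\mu'_\alpha)
\le\kappa'+16\Lambda^2\sum_{u\in U\setminus\{0\}}\sum_a\nu_a\nu_{a+u}\sum_\alpha x_a(\alpha)x_{a+u}(\alpha)
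\le\kappa'+16\Lambda^2|U|\sigma .
\]
The new vertex of a square move lies in $U''$ with probability at most $\lambda2^{2s+1}|U|\max\pi$, which is negligible.

This last bound and~\eqref{eq:col} do not involve $U'$. So we may sum them over the moves to bound $\phi_U$, and then average using (B1) and Jensen's inequality. Recall that $|U|\sigma\le3\tau^{1/4}$. Also, $\lambda\le1/\kappa$, and $\lambda\sqrt{\kappa'}$ is either $\sqrt\kappa$ or negligible. Up to a negligible term, we obtain
\[
\lambda\,\E_{\alpha\sim\pi}\phi_U(\alpha)\le O\bigl(2^sr\sqrt v/\kappa+2^s\sqrt\kappa\bigr)
\le O\bigl(v_0^{1/5}/\kappa_0+\sqrt{\kappa_0}\bigr).
\]
The second step uses $2^s\le4v^{-1/50}$ and $r\le v^{-1/100}$, and that $r=0$ unless $v\le v_0$. By the choice of $\kappa_0$, $v_0$ and $c_1$, the total is at most $10^{-5}$. Markov's inequality finishes the proof.
\end{proof}

Claim~\ref{cl:pinned} gives $\log(1/\tau)\ge c_1s/2$. So we can choose $k\ge1$ of the form $2^j-1$ with
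\begin{equation}\label{eq:k}
\tfrac1{20}\log(1/\tau)\le sk\le\tfrac14\log(1/\tau)-3 .
\end{equation}
The walk starts at $\alpha^*$. Its \emph{opening move} draws $\alpha_0\sim\pi$ and aborts if $\alpha_0=\alpha^*$. Otherwise it goes to $\alpha_0$ with labels $a\sim\rho_{\alpha^*\alpha_0}$ and $b=\alpha^*+\alpha_0+a$. If one of these labels is zero, we discard it. The walk then runs $k$ blocks, which end at $\alpha_1,\dots,\alpha_k$. It \emph{succeeds} if it is completed and the list consisting of $\alpha^*$ and all its labels is linearly independent.

\begin{claim}\label{cl:success}
The walk succeeds with probability at least $100^{-k-1}$.
\end{claim}

\begin{proof}
Let $U_{-1}=\{0\}$, and let $U_i$ be the span of $\alpha^*$ and the labels seen up to $\alpha_i$. Then $\alpha_i\in U_i$ and $\dim U_i\le\dim U_{i-1}+s+1$. By~\eqref{eq:k}, $|U_i|\le\tau^{-1/4}$. Let $\mathcal E_i$ be the event that the walk reaches $\alpha_i$, the list so far is independent, $\alpha_i\in A$, and $\alpha_i$ is not $U_{i-1}$-bad.

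In the opening move, $\alpha^*,a,b$ are distinct and their sum $\alpha_0$ is nonzero. So the nonzero ones among them are independent. Hence
\[
\Pr[\mathcal E_0]\ge\tfrac1{20}-\tfrac1{500}-\max\pi\ge\tfrac1{100}.
\]

Now fix a history in $\mathcal E_i$. The next block ends in $A$ with probability at least $1/40$. Its labels are dependent modulo $U_i$ with probability at most $1/200$. By (B2) and Claim~\ref{cl:bad}, it ends at a $U_i$-bad vertex with probability at most $1/500$. So $\mathcal E_{i+1}$ has conditional probability at least $1/100$.
\end{proof}

\paragraph{Counting the walks.}
To a successful walk we attach the set $P$ consisting of its labels and its last vertex $\alpha_k$. Since $\alpha_k$ is $\alpha^*$ plus the sum of the labels, $P\in\mathcal P$. Also $sk\le|P|\le sk+3$.

\begin{claim}\label{cl:count}
There is a constant $C$, independent of $c_2$, such that for each $P\in\mathcal P$ the walk succeeds with set $P$ with probability at most $(Cs)^{sk}\nu^P$.
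\end{claim}

\begin{proof}
By~\eqref{eq:pi} and~\eqref{eq:recip}, a given opening move has probability at most $8\nu_{\alpha_0}\nu_a\nu_b/(v\tau)$. Multiply this by~\eqref{eq:tmove} and~\eqref{eq:qmove} along the walk. The ratios $\nu_\beta/\nu_\alpha$ telescope, and a discarded label contributes $\nu_0\le1$. Since $1/\tau\le2^{20sk}$, a given successful walk has probability at most
\begin{equation}\label{eq:walk}
2^{O(sk)}\,\nu^P\prod_{\text{square moves}}K_{ab}(\alpha).
\end{equation}
Given $P$, there are at most $(sk+4)^3$ choices for the opening labels and the last vertex. They determine $\alpha_0$. The rest of the walk is determined by an ordering of the other $sk$ elements.

Let $M_\ell$ be the maximum, over starting points in $\Gamma$ and independent sets of $s\ell$ labels, of the sum of $\prod K_{ab}(\alpha)$ over all orderings of the set into $\ell$ blocks. Then $M_0=1$, and we claim that
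\[
M_{2\ell+1}\le\bigl(s(2\ell+1)\bigr)^sM_\ell^2 .
\]
First choose the ordered labels of the middle block, in at most $(s(2\ell+1))^s$ ways. Next sum over the point $\alpha$ at which its square move starts. The weights $K_{ab}(\alpha)$ of these choices total at most $1$. Now both ends of the middle block are known, and hence so is the sum of all labels that precede it. By independence, at most one subset has that sum. So the label sets and starting points of both halves are determined, and each half contributes at most $M_\ell$. This proves the recursion.

For $k=2^j-1$ it gives
\[
\log M_k\le\sum_{i=1}^j2^{j-i}s(\log s+i)\le sk(\log s+2).
\]
Summing~\eqref{eq:walk} over all walks with set $P$ proves the claim.
\end{proof}

Combining Claims~\ref{cl:success}, \ref{cl:count} and~\ref{cl:pinned}, and using $t\ge c_2s/2$, we obtain
\[
100^{-k-1}\le(Cs)^{sk}\sum_{P\in\mathcal P,\ |P|\ge sk}\nu^P\le(Cs/t)^{sk}\le(2C/c_2)^{sk}.
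\]
This is false for large $c_2$. Hence every restriction has variance at most $\eta$, and Lemma~\ref{lem:structure} is proved. \qed

\section{A lower bound for tolerant testing}

It is convenient to describe a hard instance by its expected values. A \emph{noisy query} to $F:\F^n\to[-1,1]$ at $x$ returns a fresh random sign with mean $F(x)$.

\begin{claim}\label{cl:noisy}
Let $g$ be Boolean and $c\le1$. Let $F_{\rm yes}$ and $F_{\rm no}$ be random $[-1,1]$-valued functions on the domain of $g$. Suppose that, after any number of dummy variables is added, each of the inequalities
\[
\cor(F_{\rm yes},g)\ge c,\qquad\cor(F_{\rm no},g)\le c-3\omega
\]
holds with probability at least $0.99$. Let $\epsilon=(1-c+\omega/2)/2$. Then, with enough dummy variables, any $q$-query $(\epsilon,\omega)$-tolerant tester for $g$ yields a deterministic algorithm that distinguishes $F_{\rm yes}$ from $F_{\rm no}$ with advantage $1/4$ using $q$ noisy queries.
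\end{claim}

\begin{proof}
Given $F$, let the values $f(x)$ be independent signs with means $F(x)$. Apply Hoeffding's inequality and a union bound over at most $2^{n^2}$ matrices. For large $n$, we get $|\cor(f,g)-\cor(F,g)|\le\omega/2$ with probability at least $0.99$. So $\dL(f,g)\le\epsilon$ in the first case and $\dL(f,g)\ge\epsilon+\omega$ in the second, each with probability at least $0.98$. We may assume that the tester never repeats a query, and then its queries to $f$ are noisy queries to $F$. It remains to fix its coins.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We prove the two terms separately. For the first we may assume that $m$ is large, since otherwise the second term dominates. The transcript of a deterministic algorithm is identified with its answers $s\in\pmone^q$. Densities are taken with respect to the uniform distribution on $\pmone^q$.

\begin{claim}
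For large $m$, some $g$ with $\|\hat g\|_1\le m$ and some $\epsilon$ require $\Omega(m^2/\omega^2)$ queries.
\end{claim}

\begin{proof}
Let $M\in(m/2,m]$ be a power of two, and let $\beta=15\omega<1$. For $x\in\F^{2M}$ and an address $y\in\F^{\log M}\cong\{1,\dots,M\}$, put
\[
g(x,y)=(-1)^{x_y},\qquad F(x,y)=\beta\chi_{a_y}(x).
\]
The function $g$ has $M^2$ coefficients of magnitude $1/M$, so $\|\hat g\|_1=M$. Let $H_0=\F^{2M}$, and let $H_{i+1}$ be a uniformly random hyperplane of $H_i$. In \emph{hybrid $i$}, the vectors $a_y$ are independent and uniform in $H_i$.

In hybrid $0$, the $a_y$ are linearly independent except with probability $2^{-M}$, and then $\cor(F,g)=\beta$. In hybrid $3M/2$, the spectrum of $F$ lies in a subspace of dimension $M/2+\log M\le0.6M$. Frequencies of $g$ that involve different variables $x_y$ are linearly independent, and each variable $x_y$ accounts for Fourier weight $1/M$. So that subspace carries at most $0.6$ of the Fourier weight of any $g\circ A$. By Cauchy--Schwarz, $\cor(F,g)\le\beta\sqrt{0.6}\le\beta-3\omega$. Thus Claim~\ref{cl:noisy} applies to these two hybrids.

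Fix a deterministic algorithm with $q\le M^2/(100\beta^2)$ noisy queries $(x^{(l)},y^{(l)})$. We compare hybrids $i$ and $i+1$, conditioned on $H=H_i$. Note that $\dim H\ge M/2$. For a transcript $s$, define positive functions on $H$ by
\[
\ell_y(a)=\prod_{l:\,y^{(l)}=y}\bigl(1+\beta s_l\chi_a(x^{(l)})\bigr).
\]
For a linear functional $\xi$ on $H$, put $b_y(\xi)=\hat{\ell_y}(\xi)/\hat{\ell_y}(0)\in[-1,1]$. The two densities of the transcript are
\[
P=\prod_y\hat{\ell_y}(0),\qquad P'=P\cdot\E_{\xi\ne0}\prod_y(1+b_y(\xi)).
\]

Call an address \emph{light} if it receives at most $M/(10\beta^2)$ queries. At most $M/10$ addresses are not light. Let $\Pi(\xi)\in[0,2^{M/10}]$ be the product of $1+b_y(\xi)$ over those addresses. For any set $Y$ of addresses, $\E_\xi\prod_{y\in Y}b_y(\xi)$ is the probability that independent vectors with laws proportional to $\ell_y$, $y\in Y$, sum to zero. So it is nonnegative, and expanding the product gives $\E_\xi\Pi(\xi)\ge1$. Moreover,
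\[
\mathbf 1_{\xi\ne0}\prod_{y\text{ light}}(1+b_y(\xi))\ge1-\sum_{y\text{ light}}|b_y(\xi)| ,
\]
including at $\xi=0$, where $b_y=1$. Multiplying by $\Pi(\xi)$ and averaging gives
\begin{equation}\label{eq:hybrid}
P-P'\le2^{M/10}\sum_{y\text{ light}}\Bigl(\prod_{y'\ne y}\hat{\ell_{y'}}(0)\Bigr)\E_\xi|\hat{\ell_y}(\xi)| .
\end{equation}

By Parseval's identity, $\E_\xi|\hat{\ell_y}(\xi)|\le2^{-M/4}\|\ell_y\|_2$. The product in parentheses is the density of the transcript when queries at address $y$ are answered by fair coins. In that experiment, let $q_y$ count the queries made so far at $y$. For each $a$, the ratio $\ell_y(a)^2/(1+\beta^2)^{q_y}$ is a martingale. Hence $\mathbf 1_{y\text{ light}}\|\ell_y\|_2^2$ has expectation at most $e^{M/10}$.

Now average the right side of~\eqref{eq:hybrid} over $s$ and use Cauchy--Schwarz. Consecutive hybrids have total variation distance at most
\[
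M\,2^{M/10-M/4}e^{M/20}=2^{-\Omega(M)}.
\]
For large $M$, the sum over all $3M/2$ steps is less than $1/4$.
\end{proof}

\begin{claim}
Some $g$ with $\|\hat g\|_1\le3$ and some $\epsilon$ require $\Omega(\omega^{-2}\log^2(1/\omega))$ queries.
\end{claim}

\begin{proof}
Let $j$ be the largest even integer with $4^{-j}\ge3\omega$, and let $\beta=4^{1-j}=\Theta(\omega)$. If $\omega_0$ is small, then $j$ is large. We use a small-bias set~\cite{NN}. Choose $\mathcal B\subseteq\F^{2j^2}$ of size $2^j$ such that any $j+2$ of its elements are linearly independent and
\[
|\E_{b\in\mathcal B}\chi_b(x)|\le2^{-j/3}\qquad\text{for all }x\ne0 .
\]
A random choice works: the two conditions fail with probabilities at most $(2^j+1)^{j+2}2^{-2j^2}$ and $2^{2j^2+1}\exp(-2^{j/3}/2)$. On $\F^{2j^2}$ define
\[
g(x)=(-1)^{x_{j+1}}\bigl(1-2\cdot\mathbf 1[x_1=\dots=x_j=0]\bigr),\qquad
F=\beta\chi_a-\tfrac12\,\E_{b\in\mathcal B}\chi_b .
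\]
For $F_{\rm no}$, the vector $a$ is uniform. For $F_{\rm yes}$, it is the sum of $j+1$ independent uniform elements of $\mathcal B$.

The spectrum of $g\circ A$ is a $j$-dimensional affine subspace that avoids $0$. One \emph{marked} point has coefficient $1-2^{1-j}$, and the others have coefficient $-2^{1-j}$. So $\|\hat g\|_1\le3$. Every such subspace and marked point arises from some $A$. The positive terms of $\langle F,g\circ A\rangle$ are $\beta'=\beta(1-2^{1-j})\ge4^{-j}$ if $a$ is marked, and $4^{-j}$ for each unmarked point of the subspace that lies in $\mathcal B$.

For $F_{\rm yes}$, the $j+1$ summands are distinct with probability $1-o(1)$. Since $j+1$ is odd, $a$ lies in their affine span, and $a\notin\mathcal B$ by independence. Hence
\[
\cor(F_{\rm yes},g)\ge\beta'+(j+1)4^{-j}.
\]
For $F_{\rm no}$, with probability $1-o(1)$ the vector $a$ is not spanned by any $j+1$ elements of $\mathcal B$. Then a $j$-dimensional affine subspace contains at most $j+1$ points of $\mathcal B\cup\{a\}$. Hence
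\[
\cor(F_{\rm no},g)\le\beta'+j4^{-j}.
\]
Thus Claim~\ref{cl:noisy} applies.

The second term of $F$ is known and bounded by $1/2$. So a noisy query to $F$ can be simulated with one noisy query to $2\beta\chi_a$. It therefore suffices to consider a deterministic algorithm that makes noisy queries $x^{(1)},\dots,x^{(q)}$ to $2\beta\chi_a$. For $\xi\in\F^{2j^2}$, put
\[
\Delta_i(\xi)=(\E_{\rm yes}-\E_{\rm no})\Bigl[\chi_a(\xi)\prod_{l\le i}\bigl(1+2\beta s_l\chi_a(x^{(l)})\bigr)\Bigr],
\]
where the expectations are over $a$. The two transcripts have total variation distance $\frac12\E_s|\Delta_q(0)|$.

Initially $|\Delta_0(\xi)|\le2^{-j^2/3}$ for all $\xi$, so $\sum_\xi\Delta_0(\xi)^{12}\le2^{-2j^2}$. Each query gives
\[
\Delta_i(\xi)=\Delta_{i-1}(\xi)+2\beta s_i\Delta_{i-1}(\xi+x^{(i)}).
\]
Raise this to the twelfth power and average over $s_i$. The odd powers of $\beta$ cancel, and H\"older's inequality gives
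\[
\E_{s_i}\sum_\xi\Delta_i(\xi)^{12}\le(1+O(\beta^2))\sum_\xi\Delta_{i-1}(\xi)^{12}.
\]
So the total variation distance is at most $2^{-j^2/6}e^{O(\beta^2q)}$. For it to reach $1/4$ we need $q=\Omega(j^2/\beta^2)$.
\end{proof}

Taking the harder of the two instances proves Theorem~\ref{thm:lower}. \qed

\section{Conclusion}

Theorem~\ref{thm:upper} also holds for affine isomorphism, if Step~3 maximizes over surjective affine maps. Indeed, the upper estimate in Claim~\ref{cl:restrict} holds for all translates of $G$ at once, and the lower estimate is needed only for the best translate. In Claim~\ref{cl:sample}, the number of functions grows only to $2^{(N+1)\dim W_j}$.

When $m$ and $1/\omega$ both grow, the worst-case query complexity lies between the orders $(m+\log(1/\omega))^2/\omega^2$ and $(m\log(1/\omega))^2/\omega^2$. Its exact order in that range remains open.

\end{document}
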